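\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[a4paper,width=15cm,height=24cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\capa}{\mathop{\mathrm{cap}}}
\newcommand{\se}{\mathrm{s.e.}}

\begin{document}

\title[Internal distance in the interlacement set]
{A short proof of the shape theorem for the interlacement set}
\author{Claude}
\date{Autonomous unpublished manuscript}

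\begin{abstract}
  We give a short proof of the shape theorem of \v{C}ern\'y and Popov for
  the graph distance on the interlacement set $\I^u\subset\Z^d$, and of
  their stretched exponential large deviation bound, for all $d\ge3$ and
  $u>0$. Local connections are found by an induction on the dimension of
  coordinate projections. One application of the bounded differences
  inequality turns them into paths of linear length.
\end{abstract}

\maketitle

\section{Introduction and the results}
\label{s_intro}

This paper concerns the large-scale behaviour of the internal, or chemical,
distance in the random interlacement model of Sznitman~\cite{Szn10}. The
model is a Poisson process of doubly infinite random walk trajectories
in~$\Z^d$, $d\ge3$, each of which carries a positive label. The sites visited
by the trajectories with label at most~$u$ form the \emph{interlacement
set}~$\I^u$. The few properties of this construction that we need are listed
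in Section~\ref{s_preliminaries}.

For $x,y\in\I^u$, let $\rho_u(x,y)$ be the least number of steps of a
nearest-neighbour path from~$x$ to~$y$ with all its sites in~$\I^u$. Put
$\IP^u_0=\IP[\,\cdot\mid 0\in\I^u]$ and, when $0\in\I^u$,
\[
  \Lambda^u(n)=\{x\in\I^u:\rho_u(0,x)\le n\}.
\]
Our aim is a simple proof of the following shape theorem, due to \v{C}ern\'y
and Popov \cite[Theorem~1.1]{CP12}.

\begin{theorem}
  \label{t_shape}
  Let $d\ge3$ and $u>0$. There is a compact convex set $D_u\subset\R^d$ with
  the following property. For each $\eps\in(0,1)$ there is a
  $\IP^u_0$-a.s.\ finite random variable~$N$ such that
  \[
    \big((1-\eps)nD_u\cap\I^u\big)\subset\Lambda^u(n)\subset(1+\eps)nD_u
    \qquad\text{whenever }n\ge N.
  \]
\end{theorem}

As in~\cite{CP12}, it is deduced from a large deviation bound
\cite[Theorem~1.3]{CP12}, which we also prove in full. This bound is the
counterpart of the estimate of Antal and Pisztora~\cite{AP96} for Bernoulli
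percolation.

\begin{theorem}
  \label{t_ap}
  Let $d\ge3$ and $u>0$. For some $C,C'<\infty$ and $\delta\in(0,1)$, and all
  $n\ge1$,
  \[
    \IP^u_0\big[\rho_u(0,x)>Cn\text{ for some }x\in\I^u\cap[-n,n]^d\big]
    \le C'e^{-n^\delta}.
  \]
\end{theorem}

On the way we recover \cite[Theorem~1.5]{CP12}.

\begin{theorem}
  \label{t_connected}
  Almost surely, the sets $\I^u$, $u>0$, are all connected.
\end{theorem}

We do not revisit the application to random walk on the torus given
in~\cite{CP12}. For the behaviour of the limit shape as $u\to0$, with the
distance measured along traversed edges, see~\cite{HPR,HLPS}.

Let us recall how these results have been proved so far. The starting point
is a local connectivity estimate, either \cite[Proposition~4.2]{CP12} or the
earlier \cite[Proposition~1]{RS11} of R\'ath and Sapozhnikov; see~\cite{Pre}
for sharp bounds in low dimensions. Its proofs rest on lower bounds, valid
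with very high probability, for the volume or the capacity of a union of
random walk ranges. To pass to long distances, \v{C}ern\'y and Popov estimate
the equilibrium measure of a thin tube and truncate the trajectories entering
it, so as to obtain a finite range of dependence. The local estimates must
then be established for the truncated set. Drewitz, R\'ath and
Sapozhnikov~\cite{DRS14} instead combine~\cite{RS11} with decoupling
inequalities and a multi-scale renormalisation. Their method covers many other
models, but gives a bound weaker than Theorem~\ref{t_ap}. For
Theorem~\ref{t_shape} alone, one could also combine~\cite{RS11} with the
general shape theorems for stationary metrics~\cite{Boi90,Bjo10}.

Our proof uses none of these results, and it is the same in all dimensions. It
rests on two observations, one for each of the two stages.

The first is that the size of a union of ranges need not be estimated. A
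subset of a box of size~$r$ whose projection on $j\le d-2$ coordinates has
$r^j$ points has capacity at least of order $r^j/\ln r$. The trajectories
leaving such a set then hit \emph{every} coordinate slice of the box of
codimension $j+1$. This says precisely that they have a full projection on
$j+1$ coordinates, so the argument can be repeated. The only probability to be
computed is that of a Poisson variable being zero.

The second is that independence in space is not needed, because the labels
supply enough of it. The set~$\I^u$ is a union of~$n$ independent copies
of~$\I^{u/n}$, and each copy has very few sites in a thin tube of length~$n$.
Hence a sum of local quantities along the tube is concentrated, by the bounded
differences inequality. Its mean is linear in~$n$ by stationarity.

Several ingredients are borrowed. From~\cite{RS11} we take the scheme of $d-2$
independent rounds, in which the capacity grows by a factor of about~$r$ per
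round, the bound on connection probabilities by a product of capacities, and
the splitting into three parts in Corollary~\ref{c_local}. From~\cite{CP12} we
take the projection argument in the case $j=1$ (Lemma~3.2 there) and the idea
of summing local distances along a line. Martingale concentration is a
familiar tool in first passage percolation~\cite{Kes93}, and it is applied to
local functionals of interlacement excursions in~\cite{Szn19}. The step from
Theorem~\ref{t_ap} to Theorem~\ref{t_shape} is the classical one,
cf.~\cite{CD81}.

Section~\ref{s_preliminaries} sets up the notation, and
Section~\ref{s_estimates} contains two short hitting estimates. Local
connectivity is proved in Section~\ref{s_local}, and Theorem~\ref{t_connected}
is read off from it in Section~\ref{s_connected}. Theorems~\ref{t_ap}
and~\ref{t_shape} are proved in Sections~\ref{s_ap} and~\ref{s_shape}.

\section{Preliminaries}
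\label{s_preliminaries}

We write $B(x,r)=\{y\in\Z^d:\|y-x\|_\infty\le r\}$, $B(r)=B(0,r)$, and $\e_1$
for the first coordinate vector. The symbol $|\cdot|$ stands for the
cardinality of a finite set and for the length of an interval. Paths are
nearest-neighbour paths, and intervals of labels are bounded and have positive
length.

Under $P_x$, the process $(X_k)_{k\ge0}$ is a simple random walk started
at~$x$, and $H_A=\inf\{k\ge0:X_k\in A\}$. The equilibrium measure and the
capacity of a finite set $A\subset\Z^d$ are
\[
  e_A(x)=P_x[X_k\notin A\text{ for all }k\ge1],\quad x\in A,
  \qquad
  \capa(A)=\sum_{x\in A}e_A(x)\le|A|.
\]
Let $g(x,y;n)=\sum_{k=0}^nP_x[X_k=y]$ and $g(x,y)=g(x,y;\infty)$. We use the
standard bounds
\begin{align}
  g(x,y)&\le c\,(1+\|x-y\|_\infty)^{2-d},&&x,y\in\Z^d,
  \label{e_upper}\\
  g(x,y;r^2)&\ge c'r^{2-d},&&x,y\in B(2r),\ r\text{ large}.
  \label{e_lower}
\end{align}
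For the first, see \cite[Theorem~1.5.4]{Law91}. The second follows from the
local central limit theorem \cite[Theorem~1.2.1]{Law91}, by which $P_x[X_k=y]$
is at least of order~$r^{-d}$ for each $k\in[r^2/2,r^2]$ of the right parity.

Under~$\IP$ we are given the interlacement point process, a countable
collection of labelled trajectories. For a Borel set $J\subset(0,\infty)$, let
$\I^J$ be the union of the ranges of the trajectories with label in~$J$, so
that $\I^u=\I^{(0,u]}$. Each range is an infinite connected set. We need three
more facts, for which we refer to Section~1 and Theorem~2.1 of~\cite{Szn10}.
\begin{itemize}
  \item[(P1)] The trajectories with labels in disjoint sets form independent
  point processes.
  \item[(P2)] Let $A$ be finite and $J$ an interval. The trajectories with
  label in~$J$ that visit~$A$, followed from their first visit on, form a
  Poisson point process with intensity $|J|\sum_{x\in A}e_A(x)P_x$. In
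  particular, $\IP[\I^u\cap A=\emptyset]=e^{-u\capa(A)}$.
  \item[(P3)] The law of $\I^u$ is invariant and ergodic under the group of
  translations of~$\Z^d$.
\end{itemize}

Two general theorems will be used. The first is the bounded differences
inequality~\cite{McD89}: if $Y$ is a function of $n$ independent random
variables, and altering any one argument changes this function by at most~$b$,
then
\begin{equation}
  \label{e_mcd}
  \IP[Y\ge\IE Y+t]\le\exp\big(-2t^2/(nb^2)\big),\qquad t>0.
\end{equation}
The second is Kingman's theorem~\cite{Kin68}: if $\theta$ preserves a
probability measure and $Y_n\ge0$ are integrable with
$Y_{m+n}\le Y_m+Y_n\circ\theta^m$, then $Y_n/n$ converges a.s.\ and in~$L^1$.

The letters $c,c',c_1,\dots$ denote positive finite constants which may change
from line to line, while $C_1$ and~$C_2$ keep their values. Constants depend
only on~$d$, on~$u$ and, in Proposition~\ref{p_local}, on~$|J|$.
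Following~\cite{CP12}, we write $\se(n)$ for any quantity bounded by
$c_1\exp(-c_2n^{c_3})$. A bound of this form survives multiplication by a
power of~$n$, and replacement of~$n$ by a positive power of~$n$. It suffices
to check it for large~$n$, so the integers $r$ and~$n$ below are tacitly
assumed to be large.

\section{Estimates on hitting probabilities}
\label{s_estimates}

Let $A$ be finite. By the Markov property, $P_x[X_k=y]\,e_A(y)$ is the
probability that the last visit to~$A$ takes place at time~$k$ and at the
site~$y\in A$. Summing over $k$ and~$y$, and using transience for $n=\infty$,
we get
\begin{equation}
  \label{e_last}
  P_x[H_A\le n]\ge\sum_{y\in A}g(x,y;n)e_A(y),
  \qquad
  P_x[H_A<\infty]=\sum_{y\in A}g(x,y)e_A(y).
\end{equation}
In this section and the next we work in the box $B(2r)$, and we leave the
scale~$r$ out of the notation.

\begin{definition}
  A set $A\subset B(2r)$ is \emph{$j$-wide} if its projection on some $j$ of
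  the $d$ coordinates has at least $r^j$ elements.
\end{definition}

\begin{lemma}
  \label{l_cap}
  If $1\le j\le d-2$ and $A$ is $j$-wide, then $\capa(A)\ge cr^j/\ln r$.
\end{lemma}

\begin{proof}
  Let $\pi$ be the projection in question, and choose $A_0\subset A$ with
  $|A_0|=r^j$ on which $\pi$ is injective. For $y\in A$, the vectors
  $\pi(x-y)$, $x\in A_0$, are distinct integer points of $[-4r,4r]^j$. So,
  by~\eqref{e_upper} and since $j\le d-2$,
  \[
    \sum_{x\in A_0}g(x,y)\le c\sum_{k=0}^{4r}(1+k)^{j-1}(1+k)^{2-d}\le c'\ln r.
  \]
  Summing the identity in~\eqref{e_last} over $x\in A_0$ now gives
  $r^j\le c'\capa(A)\ln r$.
\end{proof}

For $A\subset B(2r)$ and an interval~$J$, take the trajectories with label
in~$J$ that visit~$A$, and follow each of them for $r^2$ steps from its first
visit. Let $\Gamma_J(A)$ be the set of sites of~$B(2r)$ lying on these pieces.

\begin{lemma}
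  \label{l_hit}
  Let $1\le j\le d-2$. If $A$ is $j$-wide and $A'$ is $(d-1-j)$-wide, then
  \[
    \IP[\Gamma_J(A)\cap A'=\emptyset]\le\exp\big(-c|J|\,r/\ln^2r\big).
  \]
\end{lemma}

\begin{proof}
  By (P2), the number of pieces that meet~$A'$ is a Poisson variable with mean
  \[
    |J|\sum_{x\in A}e_A(x)P_x[H_{A'}\le r^2]
    \ge c|J|\,r^{2-d}\capa(A)\capa(A')
    \ge c'|J|\,\frac{r}{\ln^2r}.
  \]
  The first inequality comes from \eqref{e_last} and~\eqref{e_lower}. The
  second is Lemma~\ref{l_cap}, which applies to both sets because
  $1\le d-1-j\le d-2$.
\end{proof}

\section{Local connections}
\label{s_local}

We now show that the trajectories with labels in any given interval suffice to
join two long paths that pass through the same box.

\begin{proposition}
  \label{p_local}
  There is $C_1=C_1(d)$ for which the following holds. Let $J$ be an interval,
  let $K\subset\Z^d$ be a deterministic set whose connected components are all
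  infinite, and let $x,y\in K\cap B(r)$. Then, uniformly in $K$, $x$ and~$y$,
  \[
    \IP\big[\text{a path in $K\cup\I^J$ of length at most $C_1r^d$ joins $x$
      to $y$}\big]\ge1-\se(r).
  \]
\end{proposition}

The idea is easily seen in low dimensions. Long paths are $1$-wide, so for
$d=3$ Lemma~\ref{l_hit} joins two of them at once. For $d=4$, the lemma shows
that the trajectories leaving the first path hit all the planes
$\{z:z_1=v_1,z_2=v_2\}$ that cross the box. They therefore form a $2$-wide set,
and another application of the lemma joins this set to the second path. Each
further dimension costs one more round.

\begin{proof}[Proof of Proposition~\ref{p_local}]
  Let $A_1$ and $A'$ be the connected components of $x$ and~$y$ in
  $K\cap B(2r)$. Both contain a path from $B(r)$ to
  $\{z:\|z\|_\infty=2r\}$, so both are $1$-wide. Partition $J$ into intervals
  $J_1,\dots,J_{d-2}$ of equal length, and set
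  \[
    A_{j+1}=\Gamma_{J_j}(A_j),\qquad j=1,\dots,d-2.
  \]
  By (P1), the set $A_j$ is independent of the trajectories with label
  in~$J_j$. Condition on~$A_j$ and suppose that it is $j$-wide.

  If $j<d-2$, consider the $(4r+1)^{j+1}$ slices
  \[
    \{z\in B(2r):(z_1,\dots,z_{j+1})=v\},\qquad v\in\{-2r,\dots,2r\}^{j+1}.
  \]
  Each slice is $(d-1-j)$-wide, as is seen by projecting on the remaining
  coordinates. By Lemma~\ref{l_hit} and a union bound, $A_{j+1}$ meets all of
  them with conditional probability at least $1-\se(r)$. In that case
  $A_{j+1}$ is $(j+1)$-wide.

  If $j=d-2$, then Lemma~\ref{l_hit} applies to $A_{d-2}$ and~$A'$. Thus
  $A_{d-1}$ meets~$A'$ with conditional probability at least $1-\se(r)$.

  Together, the $d-2$ rounds give $\IP[A_{d-1}\cap A'=\emptyset]\le\se(r)$.
  Every site of~$A_{j+1}$ is joined to~$A_j$ by a path in~$\I^J$ of length at
  most~$r^2$. So, if $A_{d-1}$ meets~$A'$, there is a path in $K\cup\I^J$ from
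  $x$ to~$y$ of length at most $|A_1|+(d-2)r^2+|A'|\le C_1r^d$.
\end{proof}

\begin{corollary}
  \label{c_local}
  For every $u>0$,
  \[
    \IP\big[\rho_u(x,y)\le C_1r^d\text{ for all }x,y\in\I^u\cap B(r)\big]
    \ge1-\se(r).
  \]
\end{corollary}

\begin{proof}
  Partition $(0,u]$ into three equal intervals. If $J$ is one of them, then
  $K_J=\I^{(0,u]\setminus J}$ is independent of~$\I^J$, its components are
  infinite, and $K_J\cup\I^J=\I^u$. Condition on~$K_J$ and use
  Proposition~\ref{p_local} with a union bound. With probability at least
  $1-\se(r)$, we obtain $\rho_u(x,y)\le C_1r^d$ for all three intervals~$J$
  and all $x,y\in K_J\cap B(r)$. Finally, any two sites of~$\I^u$ lie in a
  common~$K_J$, since two labels cannot occupy all three intervals.
\end{proof}

\section{Proof of Theorem~\ref{t_connected}}
\label{s_connected}

Fix an interval $J$ with rational endpoints, and condition on the trajectories
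with label outside~$J$. For any two of them, apply Proposition~\ref{p_local}
with $K$ the union of their ranges and with one site on each range, and let
$r\to\infty$. This shows that the two ranges are a.s.\ joined in $K\cup\I^J$.
By countability, a.s.\ this holds for all such intervals and pairs
simultaneously.

Now take any $u>0$ and any two trajectories with labels at most~$u$. Some
interval $J\subset(0,u]$ with rational endpoints contains neither label. Hence
the two ranges are joined in~$\I^u$. \qed

\section{Large deviations for the internal distance}
\label{s_ap}

From now on $u>0$ is fixed. We first extend $\rho_u$ to the whole lattice. For
a non-empty $S\subset\Z^d$, let $\rho_S$ be the graph distance in~$S$, which
may be infinite. Let $x^S$ be the site of~$S$ nearest to~$x$ in the
$\ell_1$-norm, the lexicographically first one in case of a tie. Put
$\tau_S(x,x)=0$ and
\[
  \tau_S(x,y)=\|x-x^S\|_1+\rho_S(x^S,y^S)+\|y^S-y\|_1,\qquad x\ne y,
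\]
with $\tau_\emptyset(x,y)=\infty$ for $x\ne y$. We abbreviate
$\tau=\tau_{\I^u}$. This is a stationary random metric on~$\Z^d$ which agrees
with~$\rho_u$ on~$\I^u$ and satisfies $\tau(x,y)\ge\|x-y\|_1$.

\begin{lemma}
  \label{l_edge}
  Let $x,y$ be neighbours in $\Z^d$ and let $m\ge1$ be an integer. Then
  \begin{itemize}
    \item[(a)] $\IP[\tau(x,y)>m]\le\se(m)$;
    \item[(b)] $\tau_S(x,y)\wedge m$ depends on $S$ only through
    $S\cap B(x,m)$.
  \end{itemize}
\end{lemma}

\begin{proof}
  (a) We may take $x=0$. The segment $\{k\e_1:|k|\le r-2\}$ is $1$-wide, so by
  (P2) and Lemma~\ref{l_cap} it meets $S=\I^u$ with probability at least
  $1-\se(r)$. When it does, $\|x^S\|_1\le r-2$ and $\|y^S-y\|_1\le r-1$, whence
  $x^S,y^S\in B(r)$. By Corollary~\ref{c_local},
  $\IP[\tau(x,y)>C_1r^d+2r]\le\se(r)$. Now take $r$ to be the largest integer
  with $C_1r^d+2r\le m$.

  (b) Suppose that $S$ and $S'$ agree in $B(x,m)$ and that $\tau_S(x,y)<m$.
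  The $\ell_1$-balls of radius $m-1$ around $x$ and~$y$ both meet~$S$ and lie
  in $B(x,m)$. Hence $x^{S'}=x^S$ and $y^{S'}=y^S$. A shortest path in~$S$
  between these two sites stays in $B(x,m)$, because
  $\|x-x^S\|_1+\rho_S(x^S,y^S)<m$. Thus $\tau_{S'}(x,y)\le\tau_S(x,y)$, and the
  claim follows by exchanging the roles of $S$ and~$S'$.
\end{proof}

By part~(a), $\mu=\max_{\|z\|_1=1}\IE\tau(0,z)$ is finite. Set $C_2=\mu+2$.

\begin{proposition}
  \label{p_ld}
  Uniformly in $x,y\in\Z^d$ with $\|x-y\|_1\le n$,
  \[
    \IP[\tau(x,y)>C_2n]\le\se(n).
  \]
\end{proposition}

\begin{proof}
  We may assume that $x\ne y$. Fix a shortest path $x=x_0,\dots,x_L=y$
  in~$\Z^d$, so that $L\le n$ and $\|x_k-x_l\|_1=|k-l|$. Let $m$ be the largest
  integer with $m|B(m)|\le n^{1/10}$; it grows like a positive power of~$n$.
  Define
  \[
    G=\bigcup_{k=0}^{L-1}B(x_k,m),\qquad
    F(S)=\sum_{k=0}^{L-1}\big(\tau_S(x_k,x_{k+1})\wedge m\big),\qquad
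    Y=F(\I^u).
  \]
  Stationarity, the triangle inequality and Lemma~\ref{l_edge}(a) give
  \begin{equation}
    \label{e_Y}
    \IE Y\le\mu n,\qquad \IP[\tau(x,y)>Y]\le n\,\se(m)=\se(n).
  \end{equation}
  A site belongs to at most $|B(m)|$ of the boxes $B(x_k,m)$. Therefore, by
  Lemma~\ref{l_edge}(b),
  \begin{equation}
    \label{e_lip}
    |F(S)-F(S')|\le n^{1/10}\,|(S\triangle S')\cap G|
    \qquad\text{for all }S,S'\subset\Z^d.
  \end{equation}

  Partition $(0,u]$ into $n$ equal intervals $J_1,\dots,J_n$ and put
  $S_i=\I^{J_i}\cap G$. These sets are independent, and
  $Y=F(S_1\cup\dots\cup S_n)$. We claim that they are small:
  \begin{equation}
    \label{e_small}
    \IP\big[|S_i|>n^{1/4}\big]\le\se(n).
  \end{equation}
  The number of trajectories with label in~$J_i$ that visit~$G$ is Poisson
  with mean at most $u|G|/n\le un^{1/10}$, so it exceeds $n^{1/8}$ with
  probability $\se(n)$. By (P2) and a union bound, it remains to show that the
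  number~$V$ of visits of a simple random walk to~$G$ satisfies
  $\sup_zP_z[V>n^{1/8}]\le\se(n)$.

  Given $z\in\Z^d$, let $x_l$ be a site of the path nearest to~$z$ in the
  $\ell_1$-norm. Then $|k-l|\le2\|z-x_k\|_1$ for all~$k$, so \eqref{e_upper}
  and $d\ge3$ yield $\sum_kg(z,x_k)\le c\ln n$. Since $G$ is covered by
  $|B(m)|$ translates of the path, $\sup_zE_zV\le cn^{1/10}\ln n$. With
  $\kappa=\lceil n^{1/9}\rceil$, Markov's inequality gives
  $\sup_zP_z[V>\kappa]\le1/2$. The strong Markov property then gives
  $\sup_zP_z[V>j\kappa]\le2^{-j}$ for all $j\ge1$. Taking
  $j=\lfloor n^{1/8}/\kappa\rfloor$ proves~\eqref{e_small}.

  Let $\tilde S_i=S_i$ if $|S_i|\le n^{1/4}$ and $\tilde S_i=\emptyset$
  otherwise, and put $\tilde Y=F(\tilde S_1\cup\dots\cup\tilde S_n)$. From
  \eqref{e_small}, \eqref{e_Y} and $0\le F\le nm$ we get
  \begin{equation}
    \label{e_tilde}
    \IP[\tilde Y\ne Y]\le\se(n),\qquad
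    \IE\tilde Y\le\mu n+nm\,\se(n)\le(\mu+1)n.
  \end{equation}
  The sets $\tilde S_i$ are independent and have at most $n^{1/4}$ elements.
  By~\eqref{e_lip}, altering one of them changes $\tilde Y$ by at most
  $b=2n^{1/4}n^{1/10}=2n^{7/20}$. So \eqref{e_mcd} with $t=n$ gives
  \[
    \IP[\tilde Y>(\mu+2)n]\le\exp\big(-\tfrac12n^{3/10}\big).
  \]
  In view of \eqref{e_Y} and~\eqref{e_tilde}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_ap}]
  Take $C=dC_2$. Every $x\in B(n)$ has $\|x\|_1\le dn$, and $\tau=\rho_u$
  on~$\I^u$. By Proposition~\ref{p_ld}, the probability in the theorem is at
  most
  \[
    \frac{|B(n)|\,\se(dn)}{\IP[0\in\I^u]}\le c_1\exp(-c_2n^{c_3}).
  \]
  For any $0<\delta<c_3\wedge1$ and a suitable~$C'$, this is at most
  $C'e^{-n^\delta}$.
\end{proof}

\section{Proof of the shape theorem}
\label{s_shape}

We begin with the limit in a fixed direction $z\in\Z^d$. By the triangle
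inequality, $\IE\tau(0,z)\le\mu\|z\|_1$. Kingman's theorem, applied to the
translation by~$z$, shows that
\begin{equation}
  \label{e_sigma}
  \sigma(z)=\lim_{n\to\infty}\frac{\tau(0,nz)}n
\end{equation}
exists a.s.\ and in~$L^1$. For every $y\in\Z^d$,
\[
  \IE|\tau(y,y+nz)-\tau(0,nz)|\le\IE\tau(0,y)+\IE\tau(nz,nz+y)\le2\mu\|y\|_1.
\]
Hence $\sigma(z)$ is a.s.\ invariant under all translations. By (P3), it
equals the constant $\lim_n\IE\tau(0,nz)/n$.

As $\tau$ is a stationary metric, the function $z\mapsto\IE\tau(0,z)$ is even
and subadditive. It lies between $\|z\|_1$ and $\mu\|z\|_1$. These properties
pass to~$\sigma$, and moreover $\sigma(kz)=k\sigma(z)$ for integers $k\ge0$.
So $\sigma$ extends, by homogeneity to~$\Q^d$ and then by uniform continuity,
to a norm on~$\R^d$. Next we show that the convergence is uniform in the
direction.

\begin{lemma}
  \label{l_unif}
  Almost surely, $\tau(0,x)=\sigma(x)+o(\|x\|_\infty)$ as $x\to\infty$
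  in~$\Z^d$.
\end{lemma}

\begin{proof}
  Fix an integer $k\ge1$. By \eqref{e_sigma}, Proposition~\ref{p_ld} and the
  Borel--Cantelli lemma, a.s.\ for all large~$n$,
  \[
    |\tau(0,nz)-\sigma(nz)|\le n,\qquad\tau(nz,x)\le dC_2n
    \qquad\text{for all }z\in B(k),\ x\in B(nz,n).
  \]
  Given $x\ne0$, let $n=\lceil\|x\|_\infty/k\rceil$ and obtain $z$ by rounding
  down the coordinates of~$x/n$. Then $z\in B(k)$ and $x\in B(nz,n)$. So, when
  $\|x\|_\infty$ is large,
  \begin{align*}
    |\tau(0,x)-\sigma(x)|
    &\le\tau(nz,x)+|\tau(0,nz)-\sigma(nz)|+\sigma(x-nz)\\
    &\le(dC_2+1+d\mu)\,n.
  \end{align*}
  Thus $\limsup_{x\to\infty}|\tau(0,x)-\sigma(x)|/\|x\|_\infty
  \le(dC_2+1+d\mu)/k$ a.s., and we let $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_shape}]
  The unit ball $D_u=\{x\in\R^d:\sigma(x)\le1\}$ is compact and convex. Fix
  $\eps\in(0,1)$. Lemma~\ref{l_unif} also holds under~$\IP^u_0$, since
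  $\IP[0\in\I^u]>0$. As $\sigma(x)\ge\|x\|_\infty$, there is a
  $\IP^u_0$-a.s.\ finite random variable~$M$ such that
  \[
    \big(1-\tfrac\eps2\big)\sigma(x)-M\le\rho_u(0,x)
    \le\big(1+\tfrac\eps2\big)\sigma(x)+M\qquad\text{for all }x\in\I^u.
  \]
  Let $n\ge N:=2M/(\eps(1-\eps))$ and $x\in\I^u$. If $\sigma(x)\le(1-\eps)n$,
  then
  \[
    \rho_u(0,x)\le n-\tfrac12\eps n+M\le n.
  \]
  If $\sigma(x)>(1+\eps)n$, then
  \[
    \rho_u(0,x)>n+\tfrac12\eps(1-\eps)n-M\ge n.
  \]
  These are the two required inclusions.
\end{proof}

\end{document}
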